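\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bose-Einstein condensates in static electric fields --\\
the tensor Stark gauge potential and vortex states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electric field $E$ can make a condensate of size $R$ rotate through the Aharonov-Casher effect only if $eER\sim m_ec^2$. We show that the tensor polarizability $\alpha_2$ of the atoms gives a nonrelativistic gauge potential, for which $m_ec^2$ is replaced by $e\hbar/\sqrt{m|\alpha_2|}$, or $0.03$ eV for thulium. Within Gross-Pitaevskii theory, and without an adiabatic approximation, we find the exact critical field of a spin-1 ring and prove that vortices appear in toroidal and simply connected traps. We also show that the new scale is optimal among electrostatic fields. For thulium at 20 kV/cm we estimate that a radius of $10\,\mu$m suffices, instead of several centimeters.
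\end{abstract}

\maketitle

\section{Introduction}

Vortices in trapped condensates can be made by stirring, by reversing a magnetic field \cite{leanhardt}, or by dressing the atoms with light \cite{lin}. Kailasvuori, Hansson and Kavoulakis \cite{khk} asked whether a static electric field could do the same. They combined the Berry potential of the spin with the Aharonov-Casher (AC) potential, and concluded that a vortex requires $eER\sim m_ec^2=0.5$ MeV. Since the induced dipole interactions restrict the field to about $10^7$ V/m, the cloud would need a radius $R\gtrsim5$ cm.

In this paper we show that this obstacle can be removed. The Stark shift depends on the angle between the spin and the electric field, and an inhomogeneous electric field therefore produces a Berry potential of its own. Our main conclusion is that, when the Zeeman energy is small enough, the field needed for a vortex ground state is given by
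\begin{equation}
eER\sim\frac{e\hbar}{\sqrt{m|\alpha_2|}},
\label{main}
\end{equation}
where $m$ is the atomic mass and $\alpha_2$ the static tensor polarizability. For thulium the right-hand side is $0.03$ eV. For spin-1 atoms on a ring, Eq.~(\ref{main}) becomes an equality at vanishing Zeeman energy, and no other electrostatic field does better by more than a factor $\sqrt3$.

The AC effect in a ring was studied by Petrosyan and You \cite{petyou}, and later by Wood, McKellar and Martin \cite{wood}. For atoms of magnetic moment $\mu$ the threshold is $eER=(\mu_B/\mu)m_ec^2$. The most favorable static scheme that we know of is also due to Wood {\em et al.} It uses the He-McKellar-Wilkens (HMW) phase of an electric dipole $d$, and needs a magnetic field $B>\hbar/2Rd$. Their design has polar molecules in a ring of radius $150\,\mu$m at $0.16$ T. The mechanism studied here works for atoms, and needs no strong magnetic field.

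Several ingredients are known. Berry potentials in condensates go back to Ho and Shenoy \cite{hoshenoy}. Geometric phases of a single spin with a quadratic Stark coupling were studied in Refs.~\cite{avron,bouchiat}, and tensor light shifts enter the Raman gauge fields of lanthanides \cite{cui}. The two-level ring Hamiltonian that we shall meet was analyzed, for coupling by Laguerre-Gauss beams, by Sun, Qu and Zhang \cite{sun}; see also Ref.~\cite{demarco}. What we add is the electrostatic mechanism, the scale (\ref{main}) with its optimality, and proofs for interacting clouds.

In Sec.~II we derive the effective potential. Section III treats the ground state, first in a thin ring, then in a torus, and finally in a simply connected cloud. In Sec.~IV we bound the field from below and give numbers, and Sec.~V is a summary.

\section{The tensor Stark shift as an effective vector potential}

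An atom of integer spin $F\ge1$ has the Stark Hamiltonian \cite{angel}
\begin{equation}
H_S=-\frac{\alpha_0}2E^2-\frac{\alpha_2}2\,
\frac{3({\bf E}\cdot{\bf F})^2-F(F+1)E^2}{F(2F-1)} .
\end{equation}
We add a uniform magnetic field, and choose the $z$ axis so that the sublevel $s=F$ of $F_z$ is the lowest. With $N=F-F_z$, the spin-dependent energy is
\begin{equation}
M=bN+\kappa({\bf E}\cdot{\bf F})^2,\qquad
\kappa=-\frac{3\alpha_2}{2F(2F-1)},
\label{M}
\end{equation}
where $b>0$ is the Zeeman splitting. We take $\alpha_2<0$, so that $\kappa>0$, as for thulium and for the $F=2$ level of $^{87}$Rb. All spin-independent terms are included in the trap potential $V$. Ground states are the minimizers of
\begin{equation}
{\cal E}=\int d^3r\Big[\frac{\hbar^2}{2m}|\nabla\psi|^2+V|\psi|^2
+\psi^\dagger M\psi\Big]+I[\psi]
\label{gp}
\end{equation}
among normalized $(2F+1)$-component functions $\psi$. Unless otherwise stated, the interaction is $I=\frac g2\int|\psi|^4$ with arbitrary $g\ge0$. We omit the AC and HMW terms, which are negligible at the fields considered.

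For $E=0$ all atoms occupy the component $s=F$, with a constant phase. We speak of a vortex state when this component has a nonzero winding number.

Consider the vacuum field
\begin{equation}
E_z=E_0,\qquad E_x-iE_y=E_1\Big(\frac{x+iy}{R}\Big)^n .
\label{field}
\end{equation}
It is a quadrupole for $n=1$ and a hexapole for $n=2$. In cylindrical coordinates the transverse part has modulus $E_\perp=E_1(r/R)^n$ and azimuth $-n\theta$. Hence $E^2$ is axially symmetric, and
\begin{align}
M&=e^{-in\theta N}M_0(r)\,e^{in\theta N},\nonumber\\
M_0&=bN+\kappa(E_0F_z+E_\perp F_x)^2 .
\end{align}
Let $\chi_0(r)$ be the lowest eigenvector of $M_0$, chosen real. The local spin state $\chi=e^{-in\theta N}\chi_0$ has the Berry potential and flux
\begin{equation}
{\bf a}_S=i\hbar\chi^\dagger\nabla\chi=\frac{n\hbar\langle N\rangle}{r}\hat{\boldsymbol\theta},
\qquad \Phi_S=nh\langle N\rangle .
\label{flux}
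\end{equation}
For $E_0=0$ the flux grows from zero on the axis to $nFh$ where $\kappa E^2\gg b$. Unlike the AC flux, it contains no factor $1/c^2$.

Equation (\ref{flux}) explains the effect, but the proofs will not assume adiabatic motion. Any wave function can be expanded as
\begin{equation}
\psi=\sum_k e^{i(k-nN)\theta}u_k(r,z).
\label{sectors}
\end{equation}
In sector $k$ the component $s=F$ winds $k$ times. For axially symmetric $V$ the one-body energy does not mix sectors. Its angular and spin parts are given by the real matrices
\begin{equation}
T_k(r)=\varepsilon(r)(k-nN)^2+M_0(r),\qquad
\varepsilon=\frac{\hbar^2}{2mr^2},
\end{equation}
whose lowest eigenvalues we call $\lambda_k(r)$.

We shall use two configurations.

(a) {\em A pure multipole}, $E_0=0$. Here $M_0=bN+qF_x^2$, with $q=\kappa E_\perp^2$. For $F=n=1$ the states $s=\pm1$ decouple exactly from $s=0$. After subtracting $q/2$ and changing the sign of one basis vector, they are described by
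\begin{equation}
T_k=\begin{pmatrix}\varepsilon k^2&-\Omega/2\\
-\Omega/2&\delta+\varepsilon(k-2)^2\end{pmatrix},
\label{two}
\end{equation}
with $\delta=2b$ and $\Omega=q$. On the same energy scale, the state $s=0$ lies at or above $(\delta+\Omega)/2$.

(b) {\em A level crossing}, $n=2$ and $E_1\ll E_0$. Put $q_0=\kappa E_0^2$. For $E_1=0$ the levels of $M_0$, measured from $s=F$, are $N[\delta+q_0(N-1)]$, where
\begin{equation}
\delta=b-(2F-1)q_0 .
\label{delta}
\end{equation}
At $\delta=0$ the levels $s=F$ and $s=F-1$ cross, and the next one is $2q_0$ higher. The term $\kappa E_0E_\perp(F_zF_x+F_xF_z)$ couples the crossing pair. Letting $E_1/E_0\to0$ at fixed $\delta$ and $\Omega$, we again obtain Eq.~(\ref{two}), now for any $F$, with
\begin{equation}
\Omega=(2F-1)\sqrt{2F}\,\kappa E_0E_\perp
=\frac{3|\alpha_2|E_0E_\perp}{\sqrt{2F}} .
\label{Om}
\end{equation}
The corrections to the eigenvalues are of order $\Omega^2/q_0$. In both realizations of Eq.~(\ref{two}), $\Omega\propto r^2$.

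\section{Critical fields, circulation and vortices}

We begin with the simplest geometry, a thin ring of radius $R$. A state in a single sector has uniform density, and so minimizes the interaction energy. For every $g\ge0$, the ground state is therefore found by minimizing $\lambda_k$.

Write $\Lambda=\sqrt{\delta^2+\Omega^2}$. The matrix (\ref{two}) gives
\begin{equation}
\lambda_{1+J}=\frac\delta2+\varepsilon(1+J^2)
-\frac12\sqrt{\Lambda^2-8\varepsilon\delta J+16\varepsilon^2J^2}.
\label{lam}
\end{equation}

{\em (A) For $\delta>0$, the ground state of the two-level ring has $k=0$ if $\Omega<\Omega_c$ and $k=1$ if $\Omega>\Omega_c$, where}
\begin{equation}
\Omega_c=\sqrt{3(\delta+\varepsilon)(\delta+3\varepsilon)} .
\label{crit}
\end{equation}

Indeed, $\lambda_{1+J}>\lambda_{1-J}$ for $J>0$. The derivative of $\lambda_{1-J}$ with respect to $J>0$ is at least $2\varepsilon(J-1)$, so only $k=0$ and $k=1$ compete. Squaring shows that $\lambda_1<\lambda_0$ is equivalent to $\Lambda>2\delta+3\varepsilon$, which is Eq.~(\ref{crit}).

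For $F=1$ in a quadrupole field the state $s=0$ never competes, since $\lambda_0\le0$. With $\kappa=3|\alpha_2|/2$, the exact critical field is then given by
\begin{equation}
\tfrac32|\alpha_2|E_c^2=\sqrt{3(2b+\varepsilon)(2b+3\varepsilon)} .
\end{equation}
As $b\to0$ this becomes $E_cR=\hbar/\sqrt{m|\alpha_2|}$.

Above the threshold the two components have windings $\pm1$ and populations $(1\pm\delta/\Lambda)/2$. The orbital angular momentum per atom is thus $\hbar\delta/\Lambda$. For $\delta\gg\varepsilon$ it equals $\hbar/2$ at the threshold, where $\Phi_S=h/2$, just as for an AC flux. It is still of order $\hbar$ for $\delta\sim\varepsilon$. In the limit $\delta\to0$ the two currents cancel, and the state is a spin vortex.

For higher spin we have the following explicit condition.

{\em (B) In configuration (a) with $n=1$, suppose that}
\begin{equation}
q>c_F\,F\Big[b+\frac{F+1}2\varepsilon\Big],\quad
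c_F=\max\Big\{1,\frac{4(8F-1)}{(2F-1)^2}\Big\}.
\label{genF}
\end{equation}
{\em Then every minimizing sector of the ring has $k\ge1$, and its $s=F$ component is nonzero.}

To see this, use the state with $F_x=0$ as a trial state in sector $k=F$. It has $\langle N\rangle=F$ and $\langle F_z^2\rangle=F(F+1)/2$, so its energy is $F[b+(F+1)\varepsilon/2]$. All terms in $T_k$ are nonnegative. A minimizing eigenvector must therefore have $\langle F_x^2\rangle<1/c_F$. Trying the same vector in sector $k+1$ gives
$\lambda_{k+1}\le\lambda_k+\varepsilon(2k+1-2\langle N\rangle)$, whence $\langle N\rangle\le k+\frac12$.

If $k\le0$, it follows that $\langle F_z\rangle\ge F-\frac12$ and
$\langle F_y^2\rangle\le F(F+1)-\langle F_z\rangle^2\le2F-\frac14$. The uncertainty relation then gives
\begin{equation}
\langle F_x^2\rangle\ge\frac{\langle F_z\rangle^2}{4\langle F_y^2\rangle}
\ge\frac{(2F-1)^2}{4(8F-1)}\ge\frac1{c_F},
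\end{equation}
which is a contradiction. Finally, $T_k$ conserves the parity of $N$. The state with $F_x=0$ is even, so odd states have $\langle F_x^2\rangle\ge1$ and are excluded. The even block is tridiagonal with nonzero off-diagonal elements, and its eigenvectors have a nonzero first component. This proves (B).

Next we give the ring an arbitrary cross section. The atoms occupy a bounded, axially symmetric region within $0<R_1\le r\le R_2$, on whose boundary $\psi=0$. The potential $V$ is bounded and axially symmetric, but otherwise arbitrary. We assume that the off-diagonal elements of $T_k$ are nonpositive. This holds for Eq.~(\ref{two}). It also holds in configuration (a) for all $F$, after multiplying the basis vectors by $(-1)^{\lfloor N/2\rfloor}$.

{\em (C) Suppose that a smooth real unit vector $\zeta(r)$ satisfies}
\begin{equation}
\zeta^TT_k\zeta+\frac{\hbar^2}{2m}|\zeta'|^2<\lambda_l
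\quad\text{\em for all }l\ne k
\label{criterion}
\end{equation}
{\em and all $R_1\le r\le R_2$. Then every ground state lies in sector $k$, whatever $V$ and $g\ge0$.}

The two sides of Eq.~(\ref{criterion}) are the familiar upper and lower Born-Oppenheimer bounds \cite{epstein}. We have to make them compatible with the interaction. For $\psi$ as in Eq.~(\ref{sectors}), the one-body energy is $\sum_lQ_l[u_l]$, where
\begin{equation}
Q_l[u]=\int\Big[\frac{\hbar^2}{2m}|\nabla u|^2+V|u|^2+u^\dagger T_lu\Big].
\end{equation}
Let $w$ be the vector of moduli of the components of $u_k$, and let $f^2=\sum_{l\ne k}|u_l|^2$. We compare $\psi$ with
\begin{equation}
\tilde\psi=e^{i(k-nN)\theta}(w+if\zeta).
\end{equation}
Since $w$ and $\zeta$ are real, $|\tilde\psi|^2=|w|^2+f^2$ is the angular average of $|\psi|^2$. Hence $\tilde\psi$ is normalized, and $I[\tilde\psi]\le I[\psi]$ by convexity. Since $T_k$ is real, the one-body energy of $\tilde\psi$ is $Q_k[w]+Q_k[f\zeta]$. The sign condition gives $Q_k[w]\le Q_k[u_k]$. Furthermore,
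\begin{equation}
|\nabla(f\zeta)|^2=|\nabla f|^2+f^2|\zeta'|^2,\quad
|\nabla f|^2\le\sum_{l\ne k}|\nabla u_l|^2 .
\end{equation}
By Eq.~(\ref{criterion}), then, $Q_k[f\zeta]<\sum_{l\ne k}Q_l[u_l]$ unless $f=0$. A minimizer must have $f=0$, which proves (C).

Whenever the minimizing $k$ of a ring is unique, a constant $\zeta$ satisfies Eq.~(\ref{criterion}) near $r=R$. The ring results thus persist at finite width.

For the two-level Hamiltonian the width need not be small. Take $k=1$ and $\zeta=(\cos\frac\beta2,\sin\frac\beta2)$, where $\cos\beta=\delta/\Lambda$ and $\sin\beta=\Omega/\Lambda$. This is the lowest eigenvector of $T_1$. Put $x=(|\delta|+2\varepsilon)/\Lambda$. Because $\Omega\propto r^2$,
\begin{equation}
\frac{\hbar^2}{2m}|\zeta'|^2=\varepsilon\sin^2\!\beta\cos^2\!\beta\le\varepsilon x^2 .
\end{equation}
Applying $\sqrt{\Lambda^2+y}\le\Lambda+y/2\Lambda$ to Eq.~(\ref{lam}) gives
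\begin{equation}
\lambda_{1+J}-\lambda_1\ge\varepsilon J^2(1-2x).
\end{equation}
Equation (\ref{criterion}) therefore holds if $x\le2/5$. As $x$ decreases with $r$, every ground state has $k=1$ provided that
\begin{equation}
\Omega(R_1)\ge\tfrac52\big[\,|\delta|+2\varepsilon(R_1)\big],
\label{wide}
\end{equation}
for any outer radius and any strength of the repulsion. For $F=1$ in a quadrupole field the state $s=0$ does not alter this, since Eq.~(\ref{wide}) puts the left side of Eq.~(\ref{criterion}) below $\delta/2$.

We now turn to a simply connected cloud, as in Ref.~\cite{khk}, and allow for realistic interactions. Let $\psi$ vanish on the boundary of a bounded connected open set $D$, which contains a closed horizontal disk centered on the axis. No symmetry is assumed. Let
\begin{equation}
I[\psi]=\langle\varrho,K\varrho\rangle\ge0,\qquad \varrho=\psi\psi^\dagger ,
\end{equation}
where $K$ is a bounded self-adjoint operator on square integrable matrix functions. This includes all spin-dependent contact interactions, and also the magnetic dipole interaction, whose Fourier transform is bounded. The inequality excludes collapse.

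Let $v(r)$ be the lowest eigenvalue of $M_0$. We keep the bounded potential $U=V+v$ fixed as the fields are varied. In other words, the external trap is adjusted to compensate the energy shift of the local spin state.

{\em (D) There is a constant $C$ such that every ground state contains vortices if}
\begin{align}
\kappa E_1^2&\ge C\,[b+\varepsilon(R)] &&\text{\em in (a)},\nonumber\\
\Omega(R)&\ge C\,[|\delta|+\varepsilon(R)],\quad E_0\ge CE_1 &&\text{\em in (b)}.
\label{bulk}
\end{align}
{\em In (a), each component with $F-s$ even winds $ns$ times along a circle around the axis. In (b), the components $s=F$ and $F-1$ wind $+1$ and $-1$ times. The constant depends only on $F$, $n$, and on $D$, $U$ and $K$ in units of $R$ and $\varepsilon(R)$.}

Here the full matrix (\ref{M}) is used in both cases. For the proof, suppose that the conclusion fails along a sequence of fields for which Eq.~(\ref{bulk}) holds with $C=j\to\infty$. Let $\psi_j$ be the corresponding ground states. They are continuous, by elliptic regularity.

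On compact sets away from the axis, the gap above the lowest eigenvalue of $M$ tends uniformly to infinity. The lowest eigenvector $\chi_j$, with suitable phase, converges there together with its first derivatives to
\begin{equation}
\bar\chi=e^{i(k-nN)\theta}\bar\chi_0 .
\end{equation}
In (a) this follows from $M_0/\kappa E_1^2\to(r/R)^{2n}F_x^2$. The vector $\bar\chi_0$ is the state with $F_x=0$, whose components with even $N$ are all nonzero, and we choose $k=nF$. In (b), after subtracting $q_0F^2$ and dividing by $\Omega(R)$, the upper levels go to infinity while their couplings stay bounded. The remaining block tends to $(r/R)^2\sigma_x/2$. Thus $\bar\chi_0=(|F\rangle-|F-1\rangle)/\sqrt2$, and we choose $k=1$.

In both cases $k=n\langle N\rangle$, so the winding exactly cancels the flux (\ref{flux}) and $\bar\chi^\dagger\nabla\bar\chi=0$. For a scalar function $f$ we then have
\begin{equation}
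|\nabla(f\bar\chi)|^2=|\nabla f|^2+\frac{\sigma^2}{r^2}|f|^2,
\label{split}
\end{equation}
with $\sigma^2=\langle(k-nN)^2\rangle>0$. Write the energy as ${\cal E}_0[\psi]+\int\psi^\dagger(M-v)\psi$, where ${\cal E}_0$ contains the kinetic energy, $U$ and $I$. The last term is nonnegative. Let $e_*$ be the infimum of ${\cal E}_0$ over normalized functions of the form $f\bar\chi$ in the Sobolev space $H^1_0(D)$.

For such functions $f/r$ is square integrable, by Eq.~(\ref{split}). Cutting $f$ off within a distance $t$ of the axis therefore changes the energy by an amount that vanishes as $t\to0$. For the cut-off function, the trial state $f\chi_j$ is annihilated by $M-v$ and converges in $H^1$ to $f\bar\chi$. Hence the upper limit of the ground state energies is at most $e_*$.

It follows that the $\psi_j$ are bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^4$, so that the potential and interaction energies converge. The diverging gap forces the limit to have the form $f\bar\chi$. By lower semicontinuity this limit has ${\cal E}_0=e_*$ and the kinetic energies converge. The convergence is therefore strong in $H^1$.

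The interaction depends only on $|f|$, so Eq.~(\ref{split}) shows that $|f|\bar\chi$ is also a minimizer. Thus $|f|$ solves, away from the axis, a Schr\"odinger equation with a locally square integrable potential. By Harnack's inequality, a nonzero nonnegative solution of such an equation on a connected open subset of $\mathbb R^3$ is continuous and strictly positive \cite{aizenman}. Removing the axis leaves $D$ connected, so $|f|>0$ there. Minimality then requires $|\nabla f|=|\nabla|f||$, and the phase of $f$ is constant.

By Fubini's theorem, a further subsequence converges in $H^1$, and hence uniformly, on almost every horizontal circle centered on the axis near the rim of the disk. On such a circle, each component that is present in $\bar\chi_0$ has winding number $k-nN$ for large $j$. When this number is nonzero, the component must vanish somewhere on the enclosed disk. This contradicts the choice of the sequence, and proves (D).

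For $b\lesssim\varepsilon(R)$, the first line of Eq.~(\ref{bulk}) is the relation (\ref{main}). The argument does not give the value of $C$, and the numbers below refer to rings and tori.

\section{Limits on the electric fields}

We first show that the scale (\ref{main}) cannot be lowered by a better choice of electrodes.

{\em (E) Let the trap, including the spin-independent Stark shift, be axially symmetric and contained in $r\le R$, and let $I=\frac g2\int|\psi|^4$ with $g\ge0$. For any electric field with $|{\bf E}|\le E_{\max}$ in the trap, any $b$, and either sign of $\alpha_2$, every ground state obeys}
\begin{equation}
\langle L_z^2\rangle\le3m|\alpha_2|E_{\max}^2R^2 .
\label{lower}
\end{equation}

Let $f^2$ be the angular average of $|\psi|^2$, and compare $\psi$ with $f|F\rangle$. The trap energy is unchanged. The radial and axial kinetic energies, the interaction energy and the Zeeman energy do not increase. The angular kinetic energy, which was at least $\langle L_z^2\rangle/2mR^2$, disappears. The tensor Stark energy increases by at most $|\kappa|F^2E_{\max}^2\le\frac32|\alpha_2|E_{\max}^2$. Minimality of $\psi$ gives Eq.~(\ref{lower}).

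If a fraction $p$ of the atoms has nonzero orbital angular momentum, then $\langle L_z^2\rangle\ge p\hbar^2$, and therefore
\begin{equation}
E_{\max}R\ge\sqrt{\frac p3}\,\frac{\hbar}{\sqrt{m|\alpha_2|}} .
\end{equation}
The vortex in (A) has $p=1$, so for $F=1$ the quadrupole is optimal to within a factor $\sqrt3$.

As a concrete case we take $^{169}$Tm, which has been condensed \cite{davletov}. Its ground level has $F=4$ and $\mu\approx4\mu_B$. The measured tensor polarizability is $\alpha_2=-2.7(2)$ a.u., and the calculated scalar one is $\alpha_0=138$ a.u.\ \cite{sukachev}. This gives $e\hbar/\sqrt{m|\alpha_2|}=0.030$ eV and $\kappa/h=36$ Hz/(kV/cm)$^2$. Equation (\ref{genF}) has $c_4=124/49$. Together with Eq.~(\ref{lower}) it shows that, for $b\ll\varepsilon$, a ring is in a vortex state once
\begin{equation}
eER>0.46\ {\rm eV},
\end{equation}
whereas $p=1$ is impossible below $0.017$ eV. The AC threshold of the same atom is $0.13$ MeV, more than five orders of magnitude higher.

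This limit is hard to reach, since $\varepsilon/h=0.3$ Hz at $R=10\,\mu$m. In configuration (a) a larger $b$ calls for a stronger multipole field, whose scalar Stark shift then deforms the trap. Configuration (b) relieves both difficulties. The uniform field cancels the Zeeman splitting and exerts no force. The coupling (\ref{Om}) is linear in $E_\perp$, while the unwanted potential is quadratic.

For an estimate, take $E_0=20$ kV/cm, which is a fifth of the limit found in Ref.~\cite{khk}. Then $q_0/h=14$ kHz, and the crossing occurs at $B=72$ mG. A hexapole field of $0.25$ kV/cm at $R_1=10\,\mu$m gives $\Omega/h=3.6$ kHz. The two-level reduction is reasonable there, since $\Omega/2q_0=0.12$. Equation (\ref{wide}) holds for $|\delta|/h\le1.4$ kHz, which corresponds to a tolerance of 1 mG. The scalar potential of the hexapole is about $h\times1$ kHz. The magnetic dipole energy at a density of $10^{14}$ cm$^{-3}$ is about $h\times0.1$ kHz, small compared with $\Omega$. A more demanding requirement is that $E_0$ be uniform to about $10^{-4}$ across the cloud, because its scalar shift is $h\times7$ MHz.

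At the same electric field the AC effect would need $R=6$ cm. At the same field and radius the HMW effect of the induced dipole would need $B\approx10^3$ T. Even the molecular design of Ref.~\cite{wood} would need $2.4$ T at this radius.

For alkali atoms $|\alpha_2|/\alpha_0\sim10^{-7}$, and the electric field must be uniform. The hexapole can then be made magnetic, so that $M_0=bN+q_0F_z^2-b_\perp F_x$ with $b_\perp\propto r^2$. Near the crossing this again reduces to Eq.~(\ref{two}), with $\Omega=\sqrt{2F}\,b_\perp$. If $b\gg\Omega>5\varepsilon$, the ring has $k=0$ at $E_0=0$, and it acquires $k=1$ when $E_0$ is tuned to $\delta=0$. For $^{87}$Rb with $F=2$, $|\alpha_2|/h$ is of order $10^{-2}$ Hz/(kV/cm)$^2$ \cite{dzuba}. At $10^7$ V/m, $q_0/h$ is a few tens of Hz, while $\varepsilon/h=0.6$ Hz at $R=10\,\mu$m. The window $5\varepsilon<\Omega\ll2q_0$ is thus open. This case is mainly of interest in principle, since it needs $B\sim0.1$ mG, an extremely uniform electric field, and a density low enough for spin-dependent collisions to be negligible.

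\section{Summary}

The tensor polarizability lets a static electric field act on a condensate as a gauge field, with no relativistic suppression. We have shown that the condition $eER\sim m_ec^2$ for a vortex ground state is thereby replaced by $eER\sim e\hbar/\sqrt{m|\alpha_2|}$. The critical field is known exactly for a spin-1 ring, and it is bounded explicitly for rings of any integer spin and for wide two-level tori. Vortices also appear in simply connected clouds with spin-dependent and dipolar interactions. For symmetric traps with spin-independent repulsion the new scale is optimal. Our estimate for thulium brings the required radius from centimeters down to $10\,\mu$m.

All these results concern mean-field ground states at zero temperature. It remains to compute the constant in Eq.~(\ref{bulk}) for a Thomas-Fermi cloud, and to study how the vortices form in time. Since the coupling involves no light, it causes no heating by spontaneous emission, which could also make it useful for fermionic lanthanides.

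\end{document}
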